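\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lr}{\leftrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Note}

\title[Cubic girth-regular graphs of small girth]
{A short proof of the classification of cubic girth-regular graphs
of girth at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C38, 05C75}

\begin{document}

\begin{abstract}
Poto\v{c}nik and Vidali classified the connected cubic girth-regular graphs
of girth at most $5$.
We give a short, self-contained proof of their theorem
by comparing the numbers of girth cycles through neighbouring vertices.
The proof needs neither an enumeration of signatures nor maps on surfaces.
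It also shows that the classification holds
whenever all vertices lie on the same number of girth cycles,
unless the girth is $5$ and that number is $2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Cubic graphs of small girth become very restricted
once their {\em girth cycles} (cycles of shortest length)
are required to be evenly spread.
Symmetry is one way to ensure this.
The arc-transitive cubic graphs of girth at most $5$
are listed in~\cite[Proposition~3.4]{gm07},
and the vertex-transitive ones were characterised
by Eiben, Jajcay and \v{S}parl~\cite{ejs19}.
Poto\v{c}nik and Vidali~\cite{pv19} replaced symmetry
by the following counting condition,
which generalises the edge-girth-regularity of~\cite{jkm18}.

For each edge at a vertex $v$, count the girth cycles containing that edge.
These numbers, in non-decreasing order, form the {\em signature} of $v$.
A graph is {\em girth-regular} if the signature does not depend on $v$.
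Our aim is a simple proof of the following theorem.
Truncations are defined in Section~\ref{ssec:trunc},
and prisms and M\"obius ladders in Section~\ref{sec:g34}.

\begin{theorem}[{\cite[Theorem~1.5]{pv19}}]
\label{the:main}
Every connected cubic girth-regular graph $\G$ of girth $g\le 5$
satisfies one of the following:
\begin{enumerate}[(1)]
\item $\G$ has signature $(0,1,1)$ and is the truncation of a $g$-regular graph,
in which parallel edges are allowed, with respect to a dihedral scheme;
\item $g=3$ and $\G$ is $K_4$, of signature $(2,2,2)$;
\item $g=4$ and $\G$ is a prism or a M\"obius ladder;
the signature is $(4,4,4)$ for $K_{3,3}$, $(2,2,2)$ for the cube $Q_3$,
and $(1,1,2)$ for all the others;
\item $g=5$ and $\G$ is the Petersen graph, of signature $(4,4,4)$,
or the dodecahedron, of signature $(2,2,2)$.
\end{enumerate}
\end{theorem}

The proof in~\cite{pv19} proceeds signature by signature.
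It bounds the largest entry and settles the extremal cases
using Moore graphs and generalised polygons.
It then treats $(1,1,2)$ and $(2,2,2)$
by embedding the graph in a surface and applying Euler's formula,
and excludes the remaining candidates by separate arguments.

We work instead with the number $\lambda$ of girth cycles through a vertex,
which is half the sum of the entries of its signature.
Following Jajcay, Jooken and Porups\'anszki~\cite{jjp24},
we call a regular graph {\em vertex-girth-regular}
if $\lambda$ is the same for all vertices.
Girth-regular graphs have this property,
so Theorem~\ref{the:main} is an immediate consequence of the next result.

\begin{theorem}
\label{the:vgr}
Let $\G$ be a connected cubic graph of girth $g\le 5$
in which every vertex lies on exactly $\lambda$ girth cycles.
Then either one of {\rm (1)--(4)} of Theorem~\ref{the:main} holds,
or $g=5$, $\lambda=2$, and $\G$ has both a vertex of signature $(0,2,2)$
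and a vertex of signature $(1,1,2)$.
\end{theorem}

For girth $4$, we show that a longest ladder in $\G$ must close up.
For girth $5$, we count the pentagons through each vertex of a fixed pentagon.
Since $5$ is odd, the five resulting equations
almost determine the surroundings of that pentagon (Lemma~\ref{lem:pent}).
This is the main new step.

Some of the other steps have close precedents.
The argument for $\lambda=1$ is that of~\cite[Section~3.2]{pv19},
and the case of girth $3$ is essentially in~\cite[Section~2]{jjp24}.
Ladders are extended until they close up in~\cite{psv13},
under a symmetry assumption.
Dobson, Hujdurovi\'c, Imrich and Ortner~\cite[Theorem~4.1]{dhio25}
study the outer neighbours of a girth cycle, as we do,
but assume that an automorphism rotates the cycle.
Our count takes the place of that automorphism.
The final assembly of the dodecahedron is standard;
compare~\cite{dhio25}, \cite[Section~6]{kl16} and~\cite{ck18}.
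Much earlier, Robertson~\cite{r71} gave a decomposition theory
for the connected cubic graphs of girth $5$
that are the union of their pentagons.
No result from these papers is used below.

Graphs are finite and, apart from the graph $\Lambda$
in Section~\ref{ssec:trunc}, simple.
We write $u\sim v$ for adjacency,
and call cycles of lengths $4$ and $5$ {\em squares} and {\em pentagons}.
A {\em $2$-path} is a path with two edges.

\section{Cubic vertex-girth-regular graphs}
\label{sec:aux}

Throughout Sections~\ref{sec:aux}--\ref{sec:g5},
$\G$ is a connected cubic graph of girth $g$
in which every vertex lies on exactly $\lambda\ge 1$ girth cycles.
Theorem~\ref{the:vgr} is the union of
Propositions~\ref{prop:trunc}, \ref{prop:g3}, \ref{prop:g4} and~\ref{prop:g5}.

\subsection{Auxiliary results}

We use three obvious facts without further mention.
Girth cycles have no chords.
Two cycles of $\G$ with a common vertex share an edge at that vertex.
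A cubic subgraph of $\G$ is all of $\G$.

\begin{lemma}
\label{lem:swap}
Let $u\sim v$. If some girth cycle contains $u$ but not $v$,
then some girth cycle contains $v$ but not $u$,
and hence uses both edges at $v$ other than $uv$.
\end{lemma}

\begin{proof}
The sets of girth cycles through $u$ and through $v$ have the same size,
so the second cannot be a proper subset of the first.
\end{proof}

\subsection{Truncations and the case $\lambda=1$}
\label{ssec:trunc}

Let $\Lambda$ be a loopless graph, possibly with parallel edges.
An {\em arc} of $\Lambda$ is a pair consisting of a vertex, its {\em tail},
and an edge at that vertex.
A {\em dihedral scheme} is a symmetric relation $\lr$ on the arcs
that arranges the arcs with each given tail into a single cycle
and relates no arcs with different tails.
The {\em truncation} of $\Lambda$ with respect to $\lr$
has the arcs as its vertices,
two of them being adjacent if they are related by $\lr$
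or are the two arcs of one edge.

\begin{proposition}
\label{prop:trunc}
If $\lambda=1$, then $\G$ has signature $(0,1,1)$
and is the truncation of a $g$-regular graph
with respect to a dihedral scheme.
\end{proposition}

\begin{proof}
The girth cycles partition the vertex-set, so the signature is $(0,1,1)$.
The remaining edges form a perfect matching,
and each of them joins two different girth cycles.
Contracting every girth cycle to a vertex
thus gives a loopless $g$-regular graph $\Lambda$.
Identify each vertex of $\G$ with the arc of $\Lambda$
formed by its girth cycle and its matching edge; this is a bijection.
Adjacency along girth cycles is then a dihedral scheme on $\Lambda$,
and its truncation is $\G$.
\end{proof}

\section{Graphs of girths $3$ and $4$}
\label{sec:g34}

\begin{proposition}
\label{prop:g3}
If $g=3$ and $\lambda\ge2$, then $\G\cong K_4$, of signature $(2,2,2)$.
\end{proposition}

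\begin{proof}
Two triangles meet, so they share an edge; call them $pqr$ and $pqs$.
The second contains $p$ but not $r$.
By Lemma~\ref{lem:swap}, some triangle contains the edge $rq$ but not $p$.
Its third vertex is a neighbour of $q$, so it is $s$.
Hence $p,q,r,s$ span $K_4$, in which each edge lies on two triangles.
\end{proof}

A {\em ladder} with $n$ rungs has $2n$ distinct vertices
$a_1,\dots,a_n,b_1,\dots,b_n$.
Its edges are the {\em rungs} $a_ib_i$
and the edges of the paths $a_1\dots a_n$ and $b_1\dots b_n$.
For $n\ge3$, adding $a_na_1$ and $b_nb_1$ gives a {\em prism},
while adding $a_nb_1$ and $b_na_1$ gives a {\em M\"obius ladder}.

\begin{proposition}
\label{prop:g4}
If $g=4$ and $\lambda\ge2$, then $\G$ is a prism or a M\"obius ladder,
with signature as in Theorem~\ref{the:main}{\rm (3)}.
\end{proposition}

\begin{proof}
We first find two squares with exactly two common vertices.
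Take any two squares that meet.
If they have three common vertices, write them as $prqs$ and $prqt$.
The square $psqt$ contains $p$ but not $r$,
so Lemma~\ref{lem:swap} gives a square $r'rqz$,
where $r'$ is the third neighbour of $r$ and $z\in\{s,t\}$, say $z=s$.
As there are no triangles, $r'\ne t$.
Hence $r'rqs$ and $prqt$ have exactly two common vertices.

The union of two such squares is a ladder with three rungs.
Let $L$ be a ladder in $\G$, not necessarily induced,
with the largest number $n\ge3$ of rungs.
Let $a_na$ and $b_nb$ be the edges at $a_n$ and $b_n$ that are not in $L$.
Then $a\ne b$, as there are no triangles. We claim that $a\sim b$.

The square $a_{n-2}a_{n-1}b_{n-1}b_{n-2}$ contains $a_{n-1}$ but not $a_n$.
By Lemma~\ref{lem:swap}, there is a square $aa_nb_nz$,
and here $z\in\{b,b_{n-1}\}$.
If $z=b_{n-1}$, then $a$ is a neighbour of $b_{n-1}$
other than $a_{n-1}$ and $b_n$.
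So $a\sim b$ or $a=b_{n-2}$.
Symmetrically, $a\sim b$ or $b=a_{n-2}$.
Since $b_{n-2}\sim a_{n-2}$, the claim follows.

By maximality, one of $a$ and $b$ lies in $L$, say $a$.
The edge $a_na$ is not in $L$, so $a$ has valence $2$ in $L$,
and thus $a\in\{a_1,b_1\}$.
The other two edges at $a$ belong to $L$, and $ab$ is one of them.
So $b$ lies in $L$ too, and for the same reason $b\in\{a_1,b_1\}$.
Therefore $L$ together with $a_na$ and $b_nb$
is a prism or a M\"obius ladder, and it is all of $\G$.

It remains to read off the signature.
If $n=3$, the absence of triangles leaves only $K_{3,3}$,
in which each edge lies on four squares.
Let $n\ge4$.
Deleting the rungs leaves either two $n$-cycles,
each containing one end of every rung,
or a $2n$-cycle on which the ends of every rung are antipodal.
So no square has exactly one rung,
and squares without rungs occur only in the prism with $n=4$.
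That prism is $Q_3$, of signature $(2,2,2)$.
In all other cases the only squares are the $n$ squares
between cyclically consecutive rungs, and the signature is $(1,1,2)$.
\end{proof}

\section{Graphs of girth $5$}
\label{sec:g5}

In this section $g=5$ and $\lambda\ge2$, and indices are taken in $\Z_5$.
Given a pentagon $C=v_0v_1v_2v_3v_4$,
let $u_i$ be the third neighbour of $v_i$.
Since $g=5$, the vertices $u_i$ are distinct and lie outside $C$,
and $u_i\not\sim u_{i+1}$. Put
\begin{align*}
X&=\{i : u_{i-1}\sim u_{i+1}\},\\
Y&=\{i : u_{i-2}\text{ and }u_{i+2}\text{ have a common neighbour}\}.
\end{align*}
Each $i\in X$ gives a pentagon that meets $C$ in $v_{i-1},v_i,v_{i+1}$.
Each $i\in Y$ gives a pentagon that meets $C$
in the {\em other two} vertices $v_{i-2},v_{i+2}$
(see Figure~\ref{fig:pent}).
The common neighbour is unique, as there are no squares.

No other pentagon $D\ne C$ meets $C$.
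Indeed, such a $D$ shares an edge with $C$,
so it contains a path $v_iu_i\dots u_jv_j$ with $i\ne j$
whose inner vertices are outside $C$.
This path has length at least $3$.
The rest of $D$ has length $1$ or $2$, and therefore runs along $C$.
So $D$ is of one of the two kinds above.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,
  every node/.style={circle,draw,fill=white,inner sep=0pt,
  minimum size=6.5mm,font=\footnotesize}]
\foreach \i/\n in {0/0,1/1,2/2,3/-2,4/-1}{
  \node (v\i) at ({90-72*\i}:1) {$v_{\n}$};
  \node (u\i) at ({90-72*\i}:2.2) {$u_{\n}$};
  \draw (v\i)--(u\i);
}
\draw (v0)--(v1)--(v2)--(v3)--(v4)--(v0);
\node (w) at (0,-2.4) {};
\draw[dashed] (u2)--(w)--(u3);
\draw[very thick] (u4) .. controls (-2.2,3.6) and (2.2,3.6) .. (u1);
\end{tikzpicture}
\caption{The bold edge is present when $0\in X$,
and the dashed path when $0\in Y$.}
\label{fig:pent}
\end{figure}

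\begin{lemma}
\label{lem:pent}
For every pentagon $C$, one of the following holds:
\begin{enumerate}[(a)]
\item $X=\emptyset$, $Y=\Z_5$ and $\lambda=3$;
\item $X=Y$, and this set consists of $\lambda-1$
cyclically consecutive elements, where $\lambda-1\in\{1,2,3,5\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_i$ and $y_i$ be the indicator functions of $X$ and $Y$,
and put $z_i=y_i-x_i$.
Counting the pentagons through $v_i$ gives
\begin{equation}
\label{eq:count}
\lambda=1+x_{i-1}+x_i+x_{i+1}+y_{i-2}+y_{i+2}
       =1+|X|+z_{i-2}+z_{i+2}.
\end{equation}
As $i-2=i+3$ in $\Z_5$, the sum $z_j+z_{j+1}$ does not depend on $j$.
Hence $z_j=z_{j+2}$ for all $j$,
and since $5$ is odd, all the $z_j$ have the same value $z\in\{-1,0,1\}$.
We also have
\begin{equation}
\label{eq:gap}
i-1,\ i+1\in X\quad\Longrightarrow\quad i\in Y,
\end{equation}
because $u_i$ is then adjacent to both $u_{i-2}$ and $u_{i+2}$.

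If $z=1$, then (a) holds.
If $z=-1$, then $X=\Z_5$ and $Y=\emptyset$, contrary to~\eqref{eq:gap}.
If $z=0$, then $X=Y$ and $|X|=\lambda-1\ge1$.
In this case, by~\eqref{eq:gap},
every element outside $X$ is next to another element outside $X$.
So either $X=\Z_5$, or $X$ lies within three consecutive elements
and cannot contain the outer two without the middle one.
This gives (b).
\end{proof}

\begin{proposition}
\label{prop:g5}
If $g=5$ and $\lambda\ge2$, then $\G$ is the Petersen graph,
of signature $(4,4,4)$, or the dodecahedron, of signature $(2,2,2)$,
or else $\lambda=2$ and $\G$ has vertices of signatures $(0,2,2)$ and $(1,1,2)$.
\end{proposition}

\begin{proof}
{\em Case 1: some pentagon $C$ has $X\ne\emptyset$.}
Then Lemma~\ref{lem:pent}(b) applies.
If $X=\Z_5$, then $\lambda=6$
and the vertices $v_i$ and $u_i$ span the Petersen graph.
As this graph is edge-transitive,
each edge lies on $2\lambda/3=4$ pentagons.

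Otherwise, label $C$ so that $0\in X=Y\subseteq\{-1,0,1\}$.
Consider the pentagon $C'$ with vertices
$v'_0=v_0$, $v'_{\pm1}=v_{\pm1}$ and $v'_{\pm2}=u_{\pm1}$,
and define $u'_i$ and $X'$ accordingly.
Then $u'_0=u_0$ and $u'_{\pm1}=v_{\pm2}$, so $0\in X'$.
If $1\in X'$, then $u'_2$ is a common neighbour of $u_0$ and $u_1$,
which gives $-2\in Y$, a contradiction.
Symmetrically, $-1\notin X'$.
Lemma~\ref{lem:pent}, applied to $C'$, now yields $X'=\{0\}$ and $\lambda=2$.
Thus $C$ and $C'$ are the only pentagons through $v_0$ or $v_1$,
and these two vertices have signatures $(0,2,2)$ and $(1,1,2)$, respectively.

\smallskip
{\em Case 2: every pentagon has $X=\emptyset$.}
Then no $2$-path lies on two pentagons,
and $\lambda=3$ by Lemma~\ref{lem:pent}.
Each vertex is the centre of three $2$-paths,
so every $2$-path lies on exactly one pentagon,
and the signature is $(2,2,2)$.

Fix a pentagon $C$.
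Since $Y=\Z_5$, we have pentagons $P_i=v_iu_iw_iu_{i+1}v_{i+1}$.
No $w_i$ lies on $C$,
and no $w_i$ is one of the $u_j$, as these are pairwise non-adjacent.
Moreover, the $w_i$ are distinct:
if $w_{i-1}=w_i$, then $P_{i-1}$ and $P_i$ share a $2$-path,
and if $w_i=w_{i+2}$, then this vertex has four neighbours.

Let $t_i$ be the third neighbour of $w_i$.
The pentagon through $w_{i-1}u_iw_i$ is neither $P_{i-1}$ nor $P_i$,
so it shares no $2$-path with them.
It must therefore be $t_{i-1}w_{i-1}u_iw_it_i$, and so $t_{i-1}\sim t_i$.
Thus $t_0t_1t_2t_3t_4t_0$ is a closed walk of length $5$,
which is a pentagon because there are no triangles.
No $t_i$ is a $v_j$ or a $u_j$, since all neighbours of those are known.
Nor is $t_i$ a $w_j$, which would then have
the four neighbours $u_j,u_{j+1},t_{i-1},t_{i+1}$.
Hence the twenty vertices $v_i,u_i,w_i,t_i$ are distinct.
They span a dodecahedron, which is all of $\G$.
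\end{proof}

This completes the proofs of Theorems~\ref{the:vgr} and~\ref{the:main}.

\section{Concluding remarks}

The full strength of girth-regularity is needed only once,
to exclude the last alternative of Theorem~\ref{the:vgr}.
That alternative does occur.

\begin{note}
\upshape
Subdivide every second rung of the prism with six rungs once.
Take two copies of the resulting graph,
and join each subdividing vertex to its counterpart in the other copy.
This gives a connected cubic graph on $30$ vertices.
The six squares of each prism become pentagons,
and all other cycles have length at least $6$.
So $g=5$ and $\lambda=2$.
The subdividing vertices have signature $(0,2,2)$,
and the others have signature $(1,1,2)$.
\end{note}

Theorem~\ref{the:vgr} also shows that a cubic vertex-girth-regular graph
of girth $5$ has $\lambda\in\{1,2,3,6\}$.
The exclusion of $\lambda=5$ is the cubic case
of a theorem of Jooken and Lohvynov~\cite{jl26},
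which covers every valence $k\ge3$.

\end{document}
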